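# A short proof of local existence and uniqueness for the cosmological semiclassical Einstein equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meda, Pinamonti and Siemssen proved local existence and uniqueness for the semiclassical Einstein equation on flat cosmological spacetimes with a non-conformally coupled scalar field. We give a short, self-contained proof. It uses one variation-of-constants formula for the squared modulus of the modes, Plancherel's theorem, and a classical positive convolution kernel. The proof also determines exactly which regular states admit a solution, and this corrects the regularity hypothesis of the original statement.

## 1. Introduction

Consider a free scalar field of mass $m$ and curvature coupling $\xi$ on a flat FLRW spacetime, coupled to gravity by
$$G_{ab}+\Lambda g_{ab}=8\pi G\langle T_{ab}\rangle .$$

**Known results.** For $\xi=1/6$, with the higher derivatives removed by renormalisation, existence and uniqueness are due to Pinamonti [2] and Pinamonti–Siemssen [3]. For general $\xi$, Gottschalk and Siemssen [4] solved the equation for vacuum-like and thermal-like states.

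The general result is due to Meda, Pinamonti and Siemssen [1, Theorem 5.9]. For $\xi\ne1/6$, the initial values of the scale factor and its first three derivatives, together with a sufficiently regular state, determine a unique $C^3$ solution for a short time. This work is reviewed in [5], and the later papers [6, 7] treat linearised equations. I know of no other proof of the theorem.

**What is new.** We keep two ideas from [1]: rewriting the trace equation as (3) below, and inverting a logarithmic kernel before applying Banach's theorem. The supporting analysis is replaced as follows.

| In [1] | Here |
|---|---|
| Dyson series for a reference vacuum, separate estimates at orders 1, 2 and ≥ 3, Gateaux derivatives, and Bogoliubov coefficients (Propositions 3.1–3.3) | One formula for the actual state, and Plancherel's theorem (Lemma 1) |
| A contour integral and three lemmas on oscillatory integrals (Proposition 5.3, Lemmas 5.4–5.6) | A positive kernel and Tonelli's theorem (Lemma 2) |
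| Existence and sensitivity estimates for auxiliary differential equations (Proposition 4.3, Theorem 4.4, Appendix) | Not needed: all unknowns enter one contraction |

The main new step is Lemma 1. It starts from Appell's classical third-order equation for products of solutions of a second-order equation. In first-order form, that equation is used in semiclassical cosmology in [4, 8]. The kernel in Lemma 2 is Volterra's function, and the identity it satisfies is classical; see [9, §2]. We prove both facts. From [1] we take only the formulas that define the problem.

The result is also stronger. Uniqueness holds among all $C^3$ solutions, rather than in a ball, and the squared mode frequencies need not be positive.

**A correction.** The proof in [1] uses a property of the state that does not follow from the definition of "sufficiently regular" given there. With that definition taken literally, the conclusion can fail (§4.3). Our theorem assumes no more than the literal definition and decides, for each state, whether the conclusion holds. It holds whenever the fixed-point equation of [1] is defined, and in particular for every state with the property used in [1].

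The whole proof is in §3. Section 4 compares the two statements.

## 2. The problem and the theorem

Let $t$ be conformal time, with initial time $0$. The metric is $a(t)^2(-dt^2+d\mathbf x^2)$ and its scalar curvature is $R=6a''/a^3$. Put
$$\eta=6\xi-1\neq0,\qquad W=m^2a^2+\eta\,a''/a .$$
We prescribe $a_j=a^{(j)}(0)$ for $0\le j\le3$, with $a_0>0$. Given $a_0$ and $a_1$, prescribing $a_2,a_3$ is the same as prescribing $W_0=W(0)$ and $W_1=W'(0)$.

**The state.** The state is described by modes $\zeta_k$, $k>0$, satisfying
$$\zeta_k''+(k^2+W)\zeta_k=0,\qquad \zeta_k'\bar\zeta_k-\zeta_k\bar\zeta_k'=i .$$
Their Cauchy data at $t=0$ are prescribed measurable functions of $k$. Write $u=|\zeta_k|^2$. The data determine $u_j=u^{(j)}(0)$ for $j\le 2$:
$$u_0=|\zeta_k(0)|^2,\qquad u_1=2\operatorname{Re}\big(\bar\zeta_k(0)\zeta_k'(0)\big),\qquad u_2=2|\zeta_k'(0)|^2-2(k^2+W_0)u_0 .$$

Fix $\mu>0$ and set
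$$\omega=\sqrt{k^2+\mu^2},\qquad V=W-\mu^2,\qquad d\nu=k^2\,dk,\qquad L=L^1((0,\infty),\nu),$$
$$\psi=u-\frac1{2\omega}+\frac V{4\omega^3},\qquad Q(t)=4\int\psi\,d\nu. \tag{1}$$
The renormalised Wick square is given by
$$8\pi^2a^2\langle\phi^2\rangle=Q+W\log\frac\mu a-\frac{\mu^2}2+8\pi^2a^2(\alpha_1m^2+\alpha_2R), \tag{2}$$
where $\alpha_1,\alpha_2$ are renormalisation constants.

In [1] it is assumed that $W_0>0$, and $\mu^2=W_0$. The choice of $\mu$ is immaterial. Indeed, $\partial Q/\partial(\mu^2)=-\frac32V\int\omega^{-5}d\nu=-V/(2\mu^2)$, so the right side of (2) does not depend on $\mu$.

**The equation.** As in [1], the problem consists of the trace equation $-R+4\Lambda=8\pi G\langle T\rangle$ and the Friedmann constraint at $t=0$. The constraint is a condition on the data alone and plays no role in the proof. The trace is
$$\langle T\rangle=\big(\tfrac\eta2\Box-m^2\big)\langle\phi^2\rangle+\beta\,\Box R+A(a,a',a'').$$
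Here $\beta$ is a renormalisation constant. The function $A$ collects the anomaly and the remaining renormalisation terms, and is smooth for $a>0$. The trace equation is therefore
$$F''+\frac{2a'}aF'+\frac{2m^2}\eta a^2F=a^2S,\qquad F=\langle\phi^2\rangle+\frac{2\beta}\eta R, \tag{3}$$
where
$$S=S(a,a',a'')=\frac2\eta\Big(\frac{R-4\Lambda}{8\pi G}+A+\frac{2m^2\beta}\eta R\Big).$$

Fix $F_1\in\mathbb R$. A **solution** on $[0,T]$ is a positive $a\in C^3[0,T]$ with the prescribed initial values, such that $F$ belongs to $C^2[0,T]$, satisfies (3), and has $F'(0)=F_1$. These are the mild solutions of [1]; see §4.2. There $F_1$ is computed from the data by differentiating (1) under the integral sign at $t=0$. We allow any value.

**Regularity of the state.** The data determine
$$\psi_0=\psi(0)=u_0-\frac1{2\omega}+\frac{W_0-\mu^2}{4\omega^3},\qquad \psi_1=\psi'(0)=u_1+\frac{W_1}{4\omega^3}.$$
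We assume
$$\psi_0,\quad\psi_1,\quad u_2/\omega^2\ \in L. \tag{R}$$
Every sufficiently regular state in the sense of [1] satisfies (R); see §4.1. Under (R), the data define a continuous function
$$g(t)=\int\frac{u_2}{\omega^2}\,(1-\cos2\omega t)\,d\nu .$$

Write $(f*h)(t)=\int_0^tf(t-s)h(s)\,ds$, so that $1*h$ is the primitive of $h$ vanishing at $0$. Let $\ell(t)=-\log t$.

> **Theorem.** Let $\xi\neq1/6$ and $a_0>0$, and assume (R).
>
> (a) If $g$ is $C^1$ on some interval $[0,T_*]$, then for every sufficiently small $T>0$ there is exactly one solution on $[0,T]$. This applies in particular if $u_2/\omega\in L$.
>
> (b) More generally, the same conclusion holds if $g=\ell*\chi$ on some interval $[0,T_*]$, with $\chi$ continuous and $\chi(0)=0$. If $g$ is not of this form, there is no solution on any interval $[0,T]$.

## 3. Proof

The main unknown is $x=W'-W_1$, so that $W=W_0+W_1t+1*x$. Let $\|\cdot\|$ be the supremum norm on $[0,T]$, and let
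$$B_T=\{x\in C[0,T]:\ x(0)=0,\ \|x\|\le1\}.$$
Throughout, $T\le 1$. Constants $C$ depend only on the data and the fixed parameters, never on $k$, $T$ or $x$.

### 3.1 The Wick square

**Lemma 1.** *Assume* (R). *There is $T_0>0$ such that, for $T\le T_0$ and $x\in B_T$, the integral in* (1) *converges absolutely and*
$$Q=Q(0)+g+\ell*x+1*r[x].$$
*Here $r:B_T\to C[0,T]$ satisfies $\|r[x]\|\le C$ and $\|r[x]-r[\tilde x]\|\le C\|x-\tilde x\|$.*

*Proof.* **Step 1: an exact formula.** The mode equation gives
$$u''=2|\zeta_k'|^2-2(\omega^2+V)u,\qquad (|\zeta_k'|^2)'=-(\omega^2+V)u' .$$
Hence $u$ satisfies Appell's equation $u'''+4(\omega^2+V)u'+2V'u=0$. We write it as
$$(\partial_t^2+4\omega^2)\Big(u'+\frac{W_1}{4\omega^3}\Big)=-\frac x\omega-2n,\qquad n=2Vu'+V'q,\qquad q=u-\frac1{2\omega}.$$
With $s_k(t)=\sin2\omega t$ and $c_k(t)=\cos2\omega t$, variation of constants gives
$$u'=-\frac{W_1}{4\omega^3}+\psi_1c_k+\frac{u_2}{2\omega}s_k-\frac{s_k*x}{2\omega^2}-\frac{s_k*n}\omega. \tag{4}$$
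Add $V'/(4\omega^3)$, use $(c_k*x)'=x-2\omega\,s_k*x$, and integrate in time:
$$4\psi=4\psi_0+\frac{u_2}{\omega^2}(1-c_k)+\frac{c_k*x}{\omega^3}+1*\Big(4\psi_1c_k-\frac{4\,s_k*n}\omega\Big). \tag{5}$$
We integrate (5) against $\nu$. The first two terms give $Q(0)+g$. Steps 2 and 3 treat the other two.

**Step 2: the last term of (5).** We have $d\nu=k\omega\,d\omega\le\omega^2d\omega$. For real $y\in C[0,T]$ and $t\le T$, the Cauchy–Schwarz inequality and Plancherel's theorem give
$$\int\frac{|s_k*y|(t)+|c_k*y|(t)}{\omega^3}\,d\nu\le2\int_\mu^\infty\Big|\int_0^te^{-2i\omega s}y(s)\,ds\Big|\frac{d\omega}\omega\le2\sqrt{\frac\pi\mu}\,\|y\|. \tag{6}$$

At fixed $k$, write $|f|_1=\int_0^T|f|\,dt$, and put
$$M=|q(0)|+|u'|_1,\qquad D=|\psi_0|+|\psi_1|+|u_2|/\omega+\omega^{-3}.$$
Since $|V|,|V'|\le C$ and $|q|\le M$, we have $|s_k*n|\le|n|_1\le CM$. Thus (4) gives
$$M\le CD+\omega^{-2}|s_k*x|_1+CTM .$$

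Let $\delta$ denote the difference between the quantities belonging to $x$ and to $\tilde x$. Then $|\delta V|,|\delta V'|\le\|\delta x\|$ and $|\delta q|\le|\delta u'|_1$. The definition of $n$ and formula (4) give
$$|\delta n|_1\le C|\delta u'|_1+3M\|\delta x\|,\qquad |\delta u'|_1\le\omega^{-2}|s_k*\delta x|_1+CT|\delta n|_1 .$$
Choose $T_0$ so small that the terms carrying a factor $T$ can be absorbed. Then
$$M\le C\big(D+\omega^{-2}|s_k*x|_1\big),\qquad |\delta n|_1\le C\big(\omega^{-2}|s_k*\delta x|_1+M\|\delta x\|\big).$$
Integrate both inequalities against $d\nu/\omega$. By (R), $D/\omega\in L$. Together with (6) and Tonelli's theorem, this yields
$$\int|n|_1\frac{d\nu}\omega\le C\int M\,\frac{d\nu}\omega\le C,\qquad \int|\delta n|_1\frac{d\nu}\omega\le C\|\delta x\|.$$
Consequently
$$r_1[x]=4\int\Big(\psi_1c_k-\frac{s_k*n}\omega\Big)d\nu$$
is continuous in $t$, by dominated convergence, and satisfies both bounds claimed for $r$. By Fubini's theorem, the last term of (5) contributes $1*r_1[x]$.

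**Step 3: the third term of (5).** This term is absolutely integrable by (6). Since
$$\frac{d\nu}{\omega^3}=\Big(\frac1\omega-\frac{\mu^2}{\omega^2(\omega+k)}\Big)d\omega,$$
its integral is $N*x$, where
$$N(t)=\int_{2\mu t}^\infty\frac{\cos y}y\,dy-\mu^2\int_\mu^\infty\frac{\cos2\omega t}{\omega^2(\omega+k)}\,d\omega .$$
To justify the exchange of integrals, truncate at $\omega\le\Omega$. The truncated kernels are bounded by $C+|\log t|$, uniformly in $\Omega$, so dominated convergence applies.

The function $E=N-\ell$ extends to an element of $C^1[0,1]$, because
$$E'(t)=\frac{1-\cos2\mu t}t+2\mu^2\int_\mu^\infty\frac{\sin2\omega t}{\omega(\omega+k)}\,d\omega .$$
Hence $N*x=\ell*x+1*(E(0)x+E'*x)$. The lemma follows with $r[x]=r_1[x]+E(0)x+E'*x$. ∎

### 3.2 Inverting the logarithm

**Lemma 2.** *There is a locally integrable $K\ge0$ on $[0,\infty)$ such that, for $y,h\in C[0,T]$,*
$$\ell*y=1*h\iff y=K*h .$$

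*Proof.* Let $\gamma=-\Gamma'(1)$ be Euler's constant, and put
$$K(t)=\int_0^\infty e^{-\gamma\alpha}\frac{t^{\alpha-1}}{\Gamma(\alpha)}\,d\alpha .$$
By Tonelli's theorem, its Laplace transform at $p\ge1$ is
$$\int_0^\infty e^{-\gamma\alpha}p^{-\alpha}\,d\alpha=\frac1{\gamma+\log p}.$$
This is finite, so $K$ is locally integrable. The Laplace transform of $\ell$ is $(\gamma+\log p)/p$, so $K*\ell=1$ almost everywhere. For "$\Leftarrow$", convolve with $\ell$. For "$\Rightarrow$", convolve with $K$ and differentiate. ∎

For continuous $h$, the function $K*h$ is continuous, vanishes at $0$, and satisfies $\|K*h\|\le\|h\|\int_0^TK$.

### 3.3 Proof of the theorem

Let $z=(a,a',W,F,F')$, and eliminate $a''$ from $R$ and $S$ by
$$a''=a(W-m^2a^2)/\eta .$$
This equation, the relation $W'=W_1+x$, and the differential equation in (3) form a system $z'=f(z,x)$. By (2), the definition of $F$ in (3) reads $Q=P(z)$, where
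$$P(z)=8\pi^2a^2\Big(F-\frac{2\beta}\eta R-\alpha_1m^2-\alpha_2R\Big)-W\log\frac\mu a+\frac{\mu^2}2 .$$
Both $f$ and $P$ are smooth for $a>0$. The initial value is $z_0=(a_0,a_1,W_0,F_0,F_1)$, where $F_0$ is determined by $P(z_0)=Q(0)$.

Solutions therefore correspond exactly to continuous pairs $(x,z)$ with $x(0)=0$, $a>0$, and
$$z=z_0+1*f(z,x),\qquad Q=P(z). \tag{7}$$
In particular, such a pair has $z\in C^1$, so $a\in C^3$ and $F\in C^2$.

The first equation in (7) implies $P(z)=Q(0)+1*(\nabla P(z)\cdot f(z,x))$. For $T\le T_0$ and $x\in B_T$, Lemma 1 then turns the second into
$$\ell*x+g=1*h,\qquad h=h[x,z]=\nabla P(z)\cdot f(z,x)-r[x]. \tag{8}$$

*Necessity in (b).* Any solution has $x\in B_T$ for small $T$. Then (8) and Lemma 2 give $g=\ell*(K*h-x)$, which is of the stated form.

*Existence in (b).* Let $g=\ell*\chi$. By Lemma 2, (8) is equivalent to $x=K*h-\chi$. So (7) says that $(x,z)$ is a fixed point of
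$$\Phi(x,z)=\big(K*h[x,z]-\chi,\ \ z_0+1*f(z,x)\big).$$
Let $\rho=\min(1,a_0/2)$. Let $\mathcal X_T$ be the complete metric space of continuous paths $(x,z):[0,T]\to\mathbb R^6$ that start at $(0,z_0)$ and stay within distance $\rho$ of it.

On $\mathcal X_T$, the maps $f$ and $h$ are bounded and Lipschitz, uniformly in $T\le T_0$. With $\kappa(T)=T+\int_0^TK$, we obtain
$$\|\Phi(x,z)-(0,z_0)\|\le C\kappa(T)+\|\chi\|,\qquad \operatorname{Lip}\Phi\le C\kappa(T).$$
Both bounds tend to $0$ with $T$. For all sufficiently small $T$, the first is at most $\rho/2$ and the second is at most $1/2$. Banach's theorem then gives exactly one solution in $\mathcal X_T$.

*Uniqueness in (b).* Suppose some solution on $[0,T]$ first reaches distance $\rho$ from $(0,z_0)$ at time $t_*$. Its restriction to $[0,t_*]$ is a fixed point in $\mathcal X_{t_*}$, so it stays within distance $\rho/2$. This is a contradiction. Hence every solution lies in $\mathcal X_T$.

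*Part (a).* If $g\in C^1$, then $g=1*g'=\ell*(K*g')$, so (b) applies. If $u_2/\omega\in L$, then $g\in C^1$ by differentiation under the integral sign. ∎

## 4. Comparison with the original statement

In this section $\mu^2=W_0>0$, as in [1]. Numbering refers to the arXiv version of [1].

### 4.1 The hypotheses

Definition 3.1 of [1] calls a state *sufficiently regular* if $\psi_0$, $\psi_1$ and $\varepsilon-C_\varrho$ belong to $L$. The mode energy $\varepsilon$ and its counterterm $C_\varrho$ are
$$\varepsilon=\tfrac12|\zeta_k'(0)|^2+\tfrac12(k^2+b_2)u_0+b_1u_1,\qquad C_\varrho=\frac k2+\frac{b_2}{4k}-\frac{b_3}{16k(k^2+a_0^2/\lambda^2)} .$$
Here $\lambda$ is a length scale and, in our notation,
$$b_1=\frac{\eta a_1}{2a_0},\qquad b_2=m^2a_0^2-\frac{\eta a_1^2}{a_0^2},\qquad b_3=2b_2\mu^2-\mu^4+4b_1W_1 .$$
Substituting
$$|\zeta_k'(0)|^2=\tfrac12\omega+\tfrac12u_2+\omega^2\psi_0 \tag{9}$$
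gives
$$\varepsilon-C_\varrho=\frac{u_2+4\omega^2\psi_0}4+\frac{b_2-\mu^2}2\psi_0+b_1\psi_1+\Big[\frac\omega2+\frac{b_2-\mu^2}{4\omega}-\frac{b_1W_1}{4\omega^3}-C_\varrho\Big].$$
The bracket is $O(k^{-1})$ at $0$ and $O(k^{-5})$ at infinity, so it belongs to $L$. Sufficient regularity therefore means
$$\psi_0,\quad\psi_1,\quad u_2+4\omega^2\psi_0\ \in L. \tag{10}$$
Dividing the last function by $\omega^2$ shows that **every sufficiently regular state satisfies (R)**.

The proof of [1, Proposition 3.3] uses one more property: that $|\zeta_k'(0)|^2-\omega/2$ belongs to $L$ up to a term $O(\omega^{-3})$. By (9), this gives $(u_2+2\omega^2\psi_0)/\omega\in L$. Combined with (10), it yields $u_2/\omega\in L$. So **part (a) covers every state to which the proof in [1] applies**.

*A misprint.* Definition 3.1 of [1] prints $2b_1u_1$ in $\varepsilon$. The classical stress tensor gives $b_1u_1$, which is also what the proof of [1, Proposition 4.1] uses. The printed value would add a term $O(\omega^{-3})$ to the last function in (10). This affects neither of the two conclusions above, nor §§4.2–4.3.

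### 4.2 The fixed-point equation

The unknown in [1] is $X'$, where $X=a''/a$. From it one obtains $z$ by solving the differential equations for $a$ and $F$. In our notation, the objects defined in [1] are
$$\mathcal T[V']=\frac{(\ell*x)'}{8\pi^2},\qquad \mathcal T^{-1}[h]=8\pi^2K*h,\qquad Q_f^d+Q_s^d=\frac{(Q-\ell*x)'}{8\pi^2}.$$
The middle identity holds because the two kernels have the same Laplace transform. After multiplication by $\eta$, the equation $X'=\mathcal C[X']$ of [1] reads
$$x=K*\big(P(z)-Q+\ell*x\big)'. \tag{11}$$

The definition of $\mathcal C$ requires the derivative in (11) to be continuous. By Lemma 1, on a short interval this holds exactly when $g\in C^1$, which is the hypothesis of part (a).

The expression in parentheses vanishes at $0$, so Lemma 2 shows that (11) is equivalent to $Q=P(z)$. Thus the fixed points of $\mathcal C$ are our solutions. By continuity of $X'$, the solution lies in any prescribed ball about $X'(0)$ when $T$ is small. This proves [1, Theorem 5.9] whenever its equation is defined.

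### 4.3 Sufficient regularity alone is not enough

Any functions $u_0>0$ and $u_1\in\mathbb R$ define normalised mode data by
$$\zeta_k(0)=\sqrt{u_0},\qquad \zeta_k'(0)=\frac{u_1+i}{2\sqrt{u_0}},\qquad\text{and then}\qquad u_2=\frac{1+u_1^2}{2u_0}-2\omega^2u_0. \tag{12}$$
Take $m=1$ and $(a_0,a_1,a_2,a_3)=(1,0,0,0)$, so that $\mu=1$ and $W_1=0$. Let
$$\theta=\omega^{-5/2},\qquad u_0=\frac{1+\theta}{2\omega},\qquad u_1=0 .$$
Then $\psi_0=\frac12\omega^{-7/2}$, $\psi_1=0$, and
$$0\le u_2+4\omega^2\psi_0=\frac{\omega\theta^2}{1+\theta}\le\omega^{-4}.$$
So the state satisfies (10). Choose $\Lambda$ so that the initial constraint holds.

On the other hand, $u_2\le-\omega\theta$. Let $t\le\frac12$. On the range $1\le\omega t\le2$ we have $\cos2\omega t\le0$ and $k\ge\omega/2$. Hence
$$-g(t)\ge\frac12\int_{1/t}^{2/t}\omega^{-3/2}\,d\omega=(1-2^{-1/2})\sqrt t .$$
But $|(\ell*\chi)(t)|\le\|\chi\|\,t(1-\log t)$ for every continuous $\chi$. By part (b), these data admit no $C^3$ solution.

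### 4.4 States satisfying the constraint

Theorem 5.9 of [1] takes a state satisfying the initial constraint as given. For completeness, we construct such states within the scope of part (a). The constraint prescribes the value of $\int(\varepsilon-C_\varrho)\,d\nu$.

Start from $u_0=1/(2\omega)$ and $u_1=-W_1/(4\omega^3)$ in (12). Then $\psi_0=\psi_1=0$ and $u_2=O(\omega^{-5})$, so (10) holds and $u_2/\omega\in L$.

On an interval $[k_1,k_2]$ with $k_1$ large, replace these data by
$$u_0=\frac1{4\varepsilon_*},\qquad u_1=\sigma-4b_1u_0,\qquad \varepsilon_*=\tfrac12\sqrt{k^2+b_2-4b_1^2},\qquad\sigma\in\mathbb R .$$
Both regularity properties persist, and $\varepsilon=(1+\sigma^2/2)\varepsilon_*$ on that interval. For large $k$,
$$\varepsilon_*-C_\varrho=\begin{cases}-b_1^2/k+O(k^{-3}),&a_1\ne0,\\[2pt]-(\eta a_2/a_0)^2/(16k^3)+O(k^{-5}),&a_1=0.\end{cases}$$
Unless $a_1=a_2=0$, the $\nu$-integral of this function diverges to $-\infty$. Taking $k_2$ large and then varying $\sigma$ gives any prescribed value.

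If $a_1=a_2=0$, every state has $\varepsilon\ge\omega/2$, and $\omega/2-C_\varrho\in L$. The energy density is then bounded below, so the constraint restricts $\Lambda$.
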